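\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{natbib}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}\newcommand{\E}{\mathbb E}\newcommand{\Prob}{\mathbb P}
\newcommand{\K}{\mathcal K}\newcommand{\T}{\mathcal T}\newcommand{\C}{\mathcal C}\newcommand{\M}{\mathcal M}
\newcommand{\bmu}{\boldsymbol\mu}\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\mub}{\bar\mu}\newcommand{\nub}{\bar\nu}
\newcommand{\dd}{\mathrm d}\newcommand{\one}{\mathbf 1}\newcommand{\ee}{\varepsilon}
\newcommand{\laweq}{\overset{\mathrm{law}}{=}}
\newcommand{\lcx}{\preceq_{\mathrm{cx}}}
\DeclareMathOperator{\aff}{aff}\DeclareMathOperator{\co}{co}\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\law}{law}
\newtheorem{theorem}{Theorem}\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]\newtheorem{proposition}[lemma]{Proposition}
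\theoremstyle{definition}\newtheorem{definition}{Definition}\newtheorem{example}{Example}
\theoremstyle{remark}\newtheorem{remark}{Remark}

\begin{document}
\title{Monge maps for simultaneous transport\\ without joint non-atomicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Zhang proved that the Monge and Kantorovich costs of simultaneous optimal transport agree for continuous costs on compact spaces when the measures at origin are jointly atomless. We extend this to Polish spaces and to all upper semi-continuous costs with values in $[0,\infty]$. Our main result replaces joint non-atomicity, in the balanced case, by absolute continuity of the law of the density vector, together with a condition on its level sets that cannot be dropped. As a consequence, backward Monge maps are dense among martingale transports in every dimension whenever the terminal law has a density. The proof shows that such a law has absolutely continuous conditional laws on the irreducible components. For singular terminal laws, we determine where the denseness conjecture of Nutz, Wang and Zhang holds: it is true in the plane and false from dimension three on.
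\end{abstract}

\section{Introduction}

Monge's problem asks for a map that carries one measure to another at least cost, and Kantorovich's relaxation allows mass to be split. For an atomless origin and a continuous cost on Polish spaces, the two problems have the same value \citep{P07}. In \emph{simultaneous optimal transport} (SOT), one map or kernel must carry $d$ measures $\bmu=(\mu_1,\dots,\mu_d)$ to $d$ measures $\bnu$. Theorem 1 of \citet{WZ22} gives the equality of values for SOT when the spaces are compact, the cost is finite and continuous, and $\bmu$ is jointly atomless. Their concluding remarks ask whether compactness can be removed.

Joint non-atomicity is the more serious restriction. It requires a continuous random variable independent of the density vector $\bmu'$, so it fails whenever $\bmu'$ is injective. When both density vectors are injective, SOT becomes martingale optimal transport (MOT) in dimension $d-1$, and the Monge maps run backward in time.

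Several results are known without joint non-atomicity. \citet{S24} treats identical target measures on compact spaces. On the line, \citet{NWZ24} prove that backward Monge martingale transports are dense if the terminal law is atomless. Their Conjecture 5.1 predicts the same in $\R^k$ if the terminal law is atomless on each irreducible component. The closest work to ours is \citet{E26}, who disproves the conjecture in $\R^4$. He proves denseness when the initial law is discrete, and under structural hypotheses: a coupling with full-dimensional kernels exists, or a suitable label of the component can be recovered from the terminal point. The latter holds if the terminal law avoids the overlaps of the closures of the components.

We make four contributions.

First, we answer the compactness question (Theorem \ref{th:ja}). The cost may be unbounded, infinite and discontinuous, and the problem may be unbalanced.

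Second, and most importantly, we remove joint non-atomicity when the law of $\bmu'$ is absolutely continuous (Theorem \ref{th:ac}). For MOT this gives denseness and cost equality in every dimension, for every initial law, under the sole assumption that the terminal law has a density (Corollary \ref{co:mot}). No hypothesis on the components and no growth condition on the cost is needed.

Third, we show that an absolutely continuous terminal law does not charge the boundaries of the irreducible components and has a density on each of them (Theorem \ref{th:paving}). This does not follow from convexity alone. Disjoint segments can disintegrate Lebesgue measure into point masses \citep{AKP04}, and such Nikodym sets are a known obstacle in MOT \citep{GKL19}. For the faces of a single convex function, the analogous regularity is due to \citet{CD10}.

Fourth, we settle the two dimensions left between the results of Nutz, Wang and Zhang and of Ercan. The conjecture holds in $\R^2$ and fails in $\R^3$ (Theorem \ref{th:dim}).

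Section \ref{s:set} fixes the setting, Sections \ref{s:cost} and \ref{s:mot} state the results, and Section \ref{s:end} lists what remains open. Proofs are in Appendix \ref{a:pf}.

\section{Simultaneous optimal transport}\label{s:set}

\subsection{Maps, kernels and costs}

Let $X,Y$ be Polish spaces, and let $\bmu$ and $\bnu$ be $d$-tuples of finite non-zero Borel measures on $X$ and $Y$. Let $\K(\bmu,\bnu)$ be the set of stochastic kernels with $\kappa_\#\bmu\ge\bnu$, and $\T(\bmu,\bnu)$ the set of Borel maps with $T_\#\bmu\ge\bnu$. The problem is \emph{balanced} if $\bmu(X)=\bnu(Y)$, in which case these inequalities are equalities.

Let $\mub$ and $\nub$ be the sums of the components, normalized to be probabilities, and put $\bmu'=\dd\bmu/\dd\mub$ and $\bnu'=\dd\bnu/\dd\nub$. We write $m_{\bmu}$ for the law of $\bmu'$ under $\mub$, and $\mu_z$ for the conditional law of $\mub$ given $\bmu'=z$. We define $m_{\bnu}$ and $\nu_z$ in the same way. The tuple $\bmu$ is \emph{jointly atomless} if, under $\mub$, some atomless random variable is independent of $\bmu'$. In that case $\mu_z$ is atomless for $m_{\bmu}$-a.e.\ $z$.

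For a probability $\eta\ll\mub$ and a cost $c:X\times Y\to[0,\infty]$, put $\C_\eta(\kappa)=\int c\,\dd(\eta\otimes\kappa)$ and $\C_\eta(T)=\int c(x,T(x))\,\eta(\dd x)$. With $\inf\emptyset=\infty$, we study the equality
\begin{equation}\label{eq:main}
\inf_{T\in\T(\bmu,\bnu)}\C_\eta(T)=\inf_{\kappa\in\K(\bmu,\bnu)}\C_\eta(\kappa).
\end{equation}
The inequality $\ge$ always holds.

\begin{definition}
A cost $c:X\times Y\to[0,\infty]$ is \emph{admissible} if, for every $t\in(0,\infty)$, the set $\{c<t\}$ is a countable union of Borel rectangles.
\end{definition}

Upper semi-continuous costs are admissible, since $\{c<t\}$ is then open. If $c$ is admissible and $h:X\to[0,\infty)$ is Borel, then $hc$ is admissible (with $0\cdot\infty=0$), because
\[
\{hc<t\}=\{h=0\}\cup\bigcup_{r\in\mathbb Q,\,r>0}\big(\{h<r\}\cap\{c<t/r\}\big).
\]
Taking $h=\dd\eta/\dd\mub$, we may assume $\eta=\mub$ in all proofs.

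\subsection{Martingale form and standing notation}\label{s:gen}

One formulation covers both balanced SOT and MOT. Given probabilities $\mub,\nub$ and integrable functions $f:X\to\R^k$ and $g:Y\to\R^k$, a \emph{plan} is the law of a pair $(\xi,\zeta)$ with
\begin{equation}\label{eq:plan}
\xi\sim\mub,\qquad\zeta\sim\nub,\qquad\E[f(\xi)\mid\zeta]=g(\zeta).
\end{equation}
It is \emph{Monge} if $\zeta$ is a Borel function of $\xi$.

For $f=\bmu'$ and $g=\bnu'$, the plans of a balanced problem are the measures $\mub\otimes\kappa$ with $\kappa\in\K(\bmu,\bnu)$. For $X=Y=\R^k$, $f=g=\mathrm{id}$, $\nub=\alpha$ and $\mub=\beta$, the plans are the martingale transports with initial law $\alpha$ and terminal law $\beta$. We denote this set by $\M(\alpha,\beta)$, and its Monge elements, the \emph{backward Monge} transports, by $\M_M(\alpha,\beta)$. All such marginals have finite first moments, and $\M(\alpha,\beta)\ne\emptyset$ exactly when $\alpha\lcx\beta$ in convex order \citep{S65}.

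For a finite measure $p$ on $\R^k$, let $\aff(p)$ be the affine hull of its support, and $\co(p)$ the relative interior of the convex hull of its support. Both are empty if $p=0$. We call $p\ne0$ \emph{flat} on an affine subspace $\ell$ if it is absolutely continuous with respect to Lebesgue measure on $\ell$ (the unit mass if $\ell$ is a point). Then $\aff(p)=\ell$, and $p$ is carried by $\co(p)$, since the boundary of a convex set is null. We write $p(\varphi)=\int\varphi\,\dd p$. Conditional laws are regular, and statements about them hold almost surely.

\section{Equality of Monge and Kantorovich costs}\label{s:cost}

\subsection{Jointly atomless measures}

\begin{theorem}[Cost equality on Polish spaces]\label{th:ja}
If $\bmu$ is jointly atomless, then \eqref{eq:main} holds for every $\bnu$, every $\eta\ll\mub$ and every admissible $c$.
\end{theorem}

\begin{remark}
No weaker condition on $\bmu$ works for all $\bnu$. Take $\bnu=\bmu\otimes\mathrm{Leb}$ on $X\times[0,1]$, for which a kernel exists. If $(T_1,T_2)\in\T(\bmu,\bnu)$, then under $\mub$ the conditional mean of $\bmu'$ given $(T_1,T_2)$ is $\bmu'(T_1)$. This has the same law as $\bmu'$, so it equals $\bmu'$. Hence $T_2$ is uniform and independent of $\bmu'$.
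\end{remark}

\subsection{Absolutely continuous density vectors}

The target in the remark has large level sets of $\bnu'$ exactly where $\bmu'$ takes its values. If $m_{\bmu}$ has a density, splitting inside such common level sets is the only obstruction.

\begin{theorem}[Cost equality without joint non-atomicity]\label{th:ac}
Suppose that the problem is balanced and that
\begin{enumerate}[(a)]
\item $m_{\bmu}$ is absolutely continuous with respect to Lebesgue measure on $\aff(m_{\bmu})$;
\item for $(m_{\bmu}\wedge m_{\bnu})$-a.e.\ $z$, either $\mu_z$ is atomless or $\nu_z$ is a point mass.
\end{enumerate}
Then \eqref{eq:main} holds for every $\eta\ll\mub$ and every admissible $c$, and Monge plans are weakly dense among all plans. In particular, a simultaneous transport map exists whenever a kernel does.
\end{theorem}

Condition (b) is automatic if $\bnu'$ is injective, or if $m_{\bnu}$ is singular with respect to $m_{\bmu}$.

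\begin{example}
Let $\mu_i=\mathrm N(a_i,I)$ on $\R^{d-1}$, where $d\ge2$ and $a_1,\dots,a_d$ are affinely independent. Then $\bmu'$ is a diffeomorphism onto an open simplex. Thus (a) holds, although $\bmu$ is not jointly atomless.

The same tuple shows that (b) cannot be dropped. For $\bnu=\bmu\otimes\mathrm{Unif}\{0,1\}$, the argument of the remark forces $\bmu'(\xi)=\bnu'(\zeta)$. So the only plan splits every point in half.
\end{example}

\section{Backward Monge martingale transports}\label{s:mot}

\subsection{Terminal laws with a density}

\begin{corollary}\label{co:mot}
Let $\alpha\lcx\beta$ on $\R^k$, with $\beta$ absolutely continuous. Then $\M_M(\alpha,\beta)$ is weakly dense in $\M(\alpha,\beta)$. For every admissible $c$, the infimum of $\int c\,\dd\pi$ is the same over the two sets.
\end{corollary}

Absolute continuity cannot be relaxed to a condition on Hausdorff dimension.

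\begin{example}\label{ex:dim}
Let $k\ge2$ and let $S$ be uniform on $[0,1]^{k-1}$. Let $h(S)\in[0,1]$ have as its $j$th binary digit the $j^2$th digit of $S_1$. With an independent fair sign, let $\alpha$ be the law of $(S,h(S)\pm1)$ and $\beta$ the law of $(S,h(S)\pm2)$.

A dyadic cube of side $2^{-N}$ has $\beta$-mass at most $2^{-kN+\sqrt N}$, so $\beta$ vanishes on all sets of dimension less than $k$. A martingale transport preserves $S$, whose law is the same at both times. Given $S$, it is the unique martingale transport from $\pm1$ to $\pm2$, which is not backward Monge.
\end{example}

We recall Theorem 2.1 of \citet{DT19}. There is $\hat\pi\in\M(\alpha,\beta)$, with conditional laws $\hat\pi_y$ of $\xi$ given $\zeta=y$, such that the sets $I(y)=\co(\hat\pi_y)$ have two properties. Every martingale transport satisfies $\xi\in\cl I(\zeta)$ almost surely. Outside an $\alpha$-null set of points $y$, any two of the sets $I(y)$ are equal or disjoint. These sets are the \emph{irreducible components}.

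\begin{theorem}[Regularity of the components]\label{th:paving}
Let $\beta$ be absolutely continuous. Under every $\pi\in\M(\alpha,\beta)$, we have $\xi\in I(\zeta)$ almost surely, and the conditional law of $\xi$ given $I(\zeta)$ is flat on the affine hull of $I(\zeta)$.
\end{theorem}

\subsection{The critical dimension}

As in \citet{E26}, we read the hypothesis of Conjecture 5.1 of \citet{NWZ24} as a statement about the law of $\xi$ given $I(\zeta)$. This law may depend on the transport, so we use the weakest version:
\begin{equation}\label{eq:A}
\text{under some }\pi^\circ\in\M(\alpha,\beta),\text{ the conditional law of $\xi$ given $I(\zeta)$ is atomless.}
\end{equation}

\begin{theorem}[Critical dimension]\label{th:dim}\leavevmode
\begin{enumerate}[(i)]
\item If $k\le2$ and \eqref{eq:A} holds, then $\M_M(\alpha,\beta)$ is weakly dense in $\M(\alpha,\beta)$.
\item For every $k\ge3$, there are compactly supported $\alpha\lcx\beta$ satisfying \eqref{eq:A} such that $\M(\alpha,\beta)$ is a singleton and $\M_M(\alpha,\beta)$ is empty.
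\end{enumerate}
\end{theorem}

The obstruction in (ii) is the one Ercan found in $\R^4$: each terminal point lies on the boundary of two components and must be shared between them. We fit this into $\R^3$ by placing the two families of components on opposite sides of a saddle surface. Mapping the supports affinely into a simplex turns Theorem \ref{th:dim} into a statement on SOT with injective density vectors, where the threshold lies between $d=3$ and $d=4$.

\section{Concluding remarks}\label{s:end}

We do not obtain a necessary and sufficient condition on $(\bmu,\bnu)$ for \eqref{eq:main}. Three questions remain.
\begin{enumerate}[(i)]
\item Which singular terminal laws in $\R^k$, $k\ge3$, allow denseness? Example \ref{ex:dim} and Theorem \ref{th:dim} rule out the natural sufficient conditions in terms of dimension or atoms.
\item Does Theorem \ref{th:ac} hold if $m_{\bmu}$ has a singular part on which the measures $\mu_z$ are atomless?
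\item Is there an unbalanced version of Theorem \ref{th:ac}?
\end{enumerate}

\appendix
\section{Proofs}\label{a:pf}

Appendix \ref{a:maps} shows that a plan can be turned into a map once the affine hull of the values of $f$ used by each destination is determined by the origin, up to countably many choices. Appendices \ref{a:ex} and \ref{a:sm} show that under absolute continuity every plan is close to one with this property.

\subsection{From plans to maps}\label{a:maps}

In this subsection, $\xi$ is any $X$-valued random element with $f(\xi)\in\R^k$ integrable. All random elements take values in standard Borel spaces. The first lemma is a conditional Lyapunov theorem, essentially that of \citet{DE76}. We include a proof by the method of \citet{L66}.

\begin{lemma}\label{l:lyap}
Let $Q$ be a Borel function of $\xi$ such that $\xi$ is atomless given $Q$. Let $W$ be purely atomic given $Q$, and write $\E[f(\xi)\mid Q,W]=b_1(Q,W)$. Then there are Borel functions $W'$ and $U$ of $\xi$ such that
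\begin{enumerate}[(i)]
\item $(Q,W')\laweq(Q,W)$ and $\law(\xi,W')\ll\law(\xi,W)$;
\item $U$ is uniform on $[0,1]$ and independent of $(Q,W')$;
\item $\E[f(\xi)\mid Q,W',U]=b_1(Q,W')$.
\end{enumerate}
\end{lemma}

\begin{proof}
By enumerating the conditional atoms measurably, we may assume $W\in\N$. Put $h_i=\Prob(W=i\mid\xi)$ and $F=(1,f(\xi))$. Consider the sequences $(h_i')$ of functions of $\xi$ with
\[
0\le h_i'\le\one_{\{h_i>0\}},\qquad\sum_ih_i'\le1,\qquad\E[h_i'F\mid Q]=\E[h_iF\mid Q].
\]
They form a non-empty convex set, compact in the product of the weak$^*$ topologies. Let $(h_i')$ be an extreme point. The first coordinate of the last constraint gives $\sum_ih_i'=1$.

Suppose that $h_i',h_j'\ge\ee$ on an event $G\in\sigma(\xi)$ of positive probability, with $i\ne j$. Since $\xi$ is atomless given $(Q,\one_G)$, we can split $G$ into events $G_1,\dots,G_{k+2}\in\sigma(\xi)$ of equal conditional probability given $Q$. The $k+2$ vectors $\E[\one_{G_l}F\mid Q]\in\R^{k+1}$ are linearly dependent. Choose a measurable unit vector $(a_l(Q))_l$ of coefficients of a dependence, and put $\varphi=\sum_la_l(Q)\one_{G_l}$. Then $\varphi\ne0$, $|\varphi|\le\one_G$ and $\E[\varphi F\mid Q]=0$. The perturbations $(h_i'\pm\ee\varphi,\,h_j'\mp\ee\varphi)$ contradict extremality.

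Hence $h_i'=\one_{\{W'=i\}}$ for a function $W'$ of $\xi$. It satisfies (i), and $\E[f(\xi)\mid Q,W']=b_1(Q,W')$.

Conditioning further on a countably valued variable preserves atomlessness. We may therefore repeat the argument, with an independent fair bit in place of $W$ and $(Q,W',\ee_1,\dots,\ee_{j-1})$ in place of $Q$. This yields a fair bit $\ee_j$ that is a function of $\xi$, is independent of the earlier variables, and leaves the conditional mean of $f(\xi)$ unchanged. Take $U=\sum_j2^{-j}\ee_j$. Martingale convergence gives (iii).
\end{proof}

The next lemma is close to the realization results of \citet{E26}, who also divides the target into barycentric shares. It allows countably many affine hulls at each origin, which we need in the plane. Bounded linear tilts like the one below appear in \citet{MW26}.

\begin{lemma}\label{l:real}
Let $E$ be a random element, and let $\zeta\in Y$ and a countably valued $J$ be Borel functions of $E$. Put $L=\aff(\law(f(\xi)\mid E))$. Suppose that $Q$ is a Borel function of $\xi$, that $\xi$ is atomless given $Q$, and that $L$ is purely atomic given $Q$. Then there are a Borel map $T:X\to Y$ and a Borel function $J'$ of $\xi$ with
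\[
(T(\xi),J')\laweq(\zeta,J),\qquad(Q,J')\laweq(Q,J),\qquad\law(\xi,J')\ll\law(\xi,J),
\]
and $\E[f(\xi)\psi(T(\xi))]=\E[f(\xi)\psi(\zeta)]$ for all bounded Borel $\psi$.
\end{lemma}

\begin{proof}
Put $a=\E[f(\xi)\mid E]$ and $v=f(\xi)-a$, and define
\[
\varphi=\frac v{1+|v|}-\E\Big[\frac v{1+|v|}\,\Big|\,E\Big],\qquad
M=\E[v\varphi^\top\mid E]=\E\Big[\frac{vv^\top}{1+|v|}\,\Big|\,E\Big].
\]
Then $|\varphi|\le2$, and the range of the symmetric matrix $M$ is $L-a$. Let $M^+$ be its pseudo-inverse, and choose a positive integer $N=N(E)\ge2\sqrt k\,\|M^+\|$.

Rounding the coordinates of $a$ at random gives a law $p_E$ on $N^{-1}\mathbb Z^k$ with mean $a$, supported within distance $\sqrt k/N$ of $a$. Let $\mathrm{pr}_L$ be the orthogonal projection onto $L$. On an extension of the probability space, define $R\in\mathbb Q^k$ by
\[
\Prob(R=r\mid\xi,E)=p_E(r)\big(1+\varphi^\top M^+(\mathrm{pr}_Lr-a)\big).
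\]
These numbers are non-negative. They sum to one because $\mathrm{pr}_L$ is affine and fixes $a$. Taking conditional expectations given $E$,
\[
\Prob(R=r\mid E)=p_E(r),\qquad\E[v\one_{\{R=r\}}\mid E]=p_E(r)(\mathrm{pr}_Lr-a).
\]
Hence $\E[f(\xi)\mid E,R]=\mathrm{pr}_LR$. Writing $W=(L,J,R)$ and $b(W)=\mathrm{pr}_LR$, we get $\E[f(\xi)\mid W,\zeta]=b(W)$.

Since $W$ is purely atomic given $Q$, Lemma \ref{l:lyap} gives $W'$ and $U$. Let $J'$ be the second component of $W'$. Choose a Borel map $\tau$ such that $\tau(w,\cdot)$ sends the uniform law to $\law(\zeta\mid W=w)$, and set $T(\xi)=\tau(W',U)$. Then $(W',T(\xi))\laweq(W,\zeta)$, and the three claims on laws follow. Lemma \ref{l:lyap} also gives $\E[f(\xi)\mid W',U]=b(W')$. Therefore
\[
\E[f(\xi)\psi(T(\xi))]=\E[b(W')\psi(T(\xi))]=\E[b(W)\psi(\zeta)]=\E[f(\xi)\psi(\zeta)].\qedhere
\]
\end{proof}

If $(\xi,\zeta)\in A_J\times B_J$ almost surely for a family of rectangles, the conclusions of Lemma \ref{l:real} give $(\xi,T(\xi))\in A_{J'}\times B_{J'}$ almost surely. We will control costs in this way.

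\begin{lemma}\label{l:rect}
Let $c$ be admissible, $\pi$ a probability with $\int c\,\dd\pi<\infty$, and $\ee>0$. There are countably many disjoint Borel rectangles $A_j\times B_j$ of diameter at most $\ee$ that carry $\pi$, and numbers $t_j<\infty$, such that $c\le t_j$ on $A_j\times B_j$ and $\sum_jt_j\pi(A_j\times B_j)\le\int c\,\dd\pi+2\ee$.
\end{lemma}

\begin{proof}
Put $D_0=\emptyset$. Choose increasing finite unions of rectangles $D_i\subseteq\{c<i\ee\}$ with $\pi(\{c<i\ee\}\setminus D_i)\le2^{-i}$. Split $D_i\setminus D_{i-1}$ into countably many small rectangles and give each the value $i\ee$. We have
\[
\ee\sum_{i\ge0}\pi(D_i^{\,c})\le2\ee+\ee\sum_{i\ge1}\pi(c\ge i\ee)\le2\ee+\int c\,\dd\pi.
\]
So the rectangles carry $\pi$, and the left side is the sum to be bounded.
\end{proof}

\subsection{Labelled plans and an exchange argument}\label{a:ex}

We now work in the setting of \eqref{eq:plan}. Fix a countable set $\mathcal F$ of labels. Each $F\in\mathcal F$ comes with a Borel rectangle $A_F\times B_F$ and a number $t_F\in[0,\infty)$. A \emph{labelled plan} is the law $P$ of a triple $(\xi,\zeta,J)$ such that \eqref{eq:plan} holds, $(\xi,\zeta)\in A_J\times B_J$ almost surely, and $\E t_J<\infty$. We assume that one exists.

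Write $e=(y,F)$, and let $P_e$ be the conditional law of $\xi$ given $(\zeta,J)=e$. Put $L_P(e)=\aff(f_\#P_e)$. We set $L_P(e)=\emptyset$ where the law of $(\zeta,J)$ has zero density with respect to $\nub\otimes\text{counting measure}$.

Any sequence of labelled plans has a mixture with positive weights that is again a labelled plan: choose the weights small enough to keep $\E t_J$ finite. The sets $L_P(e)$ of the mixture contain those of each term. Therefore the supremum of
\[
\sum_Fa_F\int\big(1+\dim L_P(y,F)\big)\,\nub(\dd y)
\]
is attained, where the $a_F>0$ are summable and $\dim\emptyset=-1$. We call a maximizer \emph{maximal} and write $L$ for its map $L_P$. Mixing once more shows that $L_P\subseteq L$ a.e.\ for every labelled plan $P$. Thus $L$ does not depend on the maximizer, and every labelled plan is carried by $\{(x,e):f(x)\in L(e)\}$. A mixture that gives positive weight to a maximal plan is maximal.

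\begin{lemma}[Exchange]\label{l:ex}
Let $\Gamma$ be a Borel set of pairs $(x,e)$ that carries every labelled plan. Let $P,\tilde P$ be labelled plans, and let $(\xi,E)\sim P$ and $(\xi,\tilde E)\sim\tilde P$, with $E$ and $\tilde E$ conditionally independent given $\xi$. Write $\tilde A=A_F$, where $F$ is the label in $\tilde E$. Then, almost surely on the event
\[
G=\big\{f(\xi)\in\co\big(f_\#(P_E|_{\tilde A})\big)\big\},
\]
we have $(x',\tilde E)\in\Gamma$ for $P_E$-a.e.\ $x'\in\tilde A$.
\end{lemma}

\begin{proof}
On $G$, put $p=P_E|_{\tilde A}$ and $v(x')=f(x')-f(\xi)$. Since $0\in\co(v_\#p)$, the function $u\mapsto\int e^{u\cdot v-|v|^2}\dd p$ is strictly convex and coercive on the linear space $\aff(v_\#p)$. Its unique minimizer $u$ depends measurably on the data. Let $\sigma$ be the probability proportional to $e^{u\cdot v-|v|^2}p$. It is equivalent to $p$ and has bounded density, and the first-order condition gives $\sigma(f)=f(\xi)$.

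Choose a measurable $\ee\in(0,1]$ with $\ee\sigma\le P_E$ on $G$, and put $\ee=0$ off $G$. Define
\[
P^*=\tfrac12(P+\tilde P)+\tfrac12\,\E\big[\ee\,(\sigma-\delta_\xi)\otimes(\delta_{\tilde E}-\delta_E)\big].
\]
The two negative terms satisfy $\E[\ee\sigma\otimes\delta_E]\le P$ and $\E[\ee\delta_\xi\otimes\delta_{\tilde E}]\le\tilde P$. Hence $P^*\ge\frac12\E[\ee\sigma\otimes\delta_{\tilde E}]\ge0$. The perturbation has zero marginals in $x$ and in $e$, it integrates $f(x)\psi(e)$ to zero for bounded $\psi$, and it respects the rectangles. So $P^*$ is a labelled plan. It is carried by $\Gamma$, and hence so is $\E[\ee\sigma\otimes\delta_{\tilde E}]$.
\end{proof}

\subsection{Log-concave decompositions}\label{a:sm}

Let $\gamma$ be the standard Gaussian measure on $\R^k$. We use the following facts from \citet{B74}. Probabilities with density $e^{-V}$, with $V$ convex, are log-concave. The log-concave probabilities form a weakly closed set. Each log-concave probability $\lambda$ is flat on $\aff(\lambda)$.

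Step 1 below is a maximum-entropy construction. Log-concave kernels of this kind, for finitely supported initial laws, appear in \citet[Proposition 3.3]{HST26}. The main point here is Step 2, which prevents the kernels from losing dimension in the limit.

\begin{lemma}\label{l:sm}
Let $\theta(\dd y,\dd z)=n(\dd y)\theta_y(\dd z)$ be a probability on $Y\times\R^k$ whose second marginal is $m=\rho\gamma$, with $0\le\rho\le C$. There is a random pair $(y,p)$, where $y\sim n$ and $p$ is a probability on $\R^k$, such that $\E p=m$ and, almost surely, $p$ has the same mean as $\theta_y$ and is flat on an affine subspace containing $\supp\theta_y$.
\end{lemma}

\begin{proof}
Let $a(y)$ be the mean of $\theta_y$. For a probability $\lambda$ with $\lambda(\rho)>0$, put $K_\lambda=\rho\lambda/\lambda(\rho)$.

\emph{Step 1: finite approximations.} Take increasing finite Borel partitions of $Y$, indexed by $N\ge2$, that generate the Borel $\sigma$-field. Fix $N$. Let $Y_1,\dots,Y_r$ be the cells with $n_j=n(Y_j)>0$, let $j(y)$ be the index of the cell of $y$, and put
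\[
h_j(z)=(1-1/N)\,\theta(Y_j\mid z)+n_j/N .
\]
For affine functions $\ell_1,\dots,\ell_r$ on $\R^k$, consider
\[
\Psi=\int\Big(\sum_jh_j\ell_j-\log\sum_je^{\ell_j}\Big)\dd m .
\]
Adding a common affine function to all $\ell_j$ does not change $\Psi$, so we may take $\ell_1=0$. Then
\[
\Psi\le-\int\sum_jh_j\big(\max_i\ell_i-\ell_j\big)\dd m\le-\frac{\min_jn_j}N\,\max_j\int|\ell_j|\,\dd m .
\]
Since $m$ is absolutely continuous, $\Psi$ has a maximizer. At the maximizer, the functions $s_j=e^{\ell_j}/\sum_ie^{\ell_i}$ satisfy
\begin{equation}\label{eq:foc}
\int\ell s_j\,\dd m=\int\ell h_j\,\dd m\qquad\text{for all $j$ and all affine }\ell.
\end{equation}

The probability $\lambda_j=s_j\gamma/\gamma(s_j)$ is log-concave. By \eqref{eq:foc}, $n_j=\gamma(s_j)\lambda_j(\rho)\le C\gamma(s_j)$, and clearly $\sum_j\gamma(s_j)=1$. Let $\Theta_N$ be the law of $(y,\lambda_{j(y)})$ for $y\sim n$. Then
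\begin{equation}\label{eq:int}
\int\lambda\,\dd\Theta_N\le C\gamma,\qquad\Theta_N(\lambda(\rho)<\delta)\le\delta\quad(\delta>0),\qquad\int K_\lambda\,\dd\Theta_N=m.
\end{equation}
By \eqref{eq:foc} again, the mean of $K_{\lambda_{j(y)}}$ is a convex combination of the average of $a$ over the cell of $y$ and of the mean of $m$, with weight $1/N$ on the latter. It tends to $a(y)$ in $L^1(n)$ by martingale convergence.

\emph{Step 2: a uniform bound.} The Lebesgue density of $\lambda_j$ is proportional to $e^{-V_j}$, where $V_j$ is convex and normalized by $\min V_j=0$. If $V_j(z_0)=0$, then $V_j((z+z_0)/2)\le V_j(z)/2$. Hence
\[
\int V_je^{-V_j}\dd z\le\int e^{-V_j/2}\dd z\le2^k\int e^{-V_j}\dd z,
\]
that is, $\lambda_j(V_j)\le2^k$.

Each $V_j$ differs by an affine function from the same $m$-integrable function $\log\sum_ie^{\ell_i}+|z|^2/2$. Since $\sum_jh_j=\sum_js_j=1$, \eqref{eq:foc} gives
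\[
\sum_j\int V_jh_j\,\dd m=\sum_j\int V_js_j\,\dd m\le C\sum_j\gamma(s_j)\lambda_j(V_j)\le2^kC.
\]
As $V_j\ge0$ and $\theta(Y_j\mid z)\le2h_j(z)$, we obtain
\begin{equation}\label{eq:V}
\int V_{j(y)}(z)\,\theta(\dd y,\dd z)\le2^{k+1}C .
\end{equation}

For $t>0$, let $\mathcal G_t$ be the set of pairs $(z,\lambda)$ such that
\[
\lambda\big(\bar B(z,\delta R)\big)\ge\delta^ke^{-t}\lambda\big(B(z,R)\big)\qquad\text{for all }\delta\in(0,1),\ R>0,
\]
with a closed ball on the left and an open ball on the right. This set is closed for the weak topology on $\lambda$. Taking $R$ large shows that $(z,\lambda)\in\mathcal G_t$ implies $z\in\supp\lambda$.

If $V_j(z)\le t$, convexity gives $V_j(z+\delta(z'-z))\le V_j(z')+t$ for all $z'$. A change of variables then gives $(z,\lambda_j)\in\mathcal G_t$. By \eqref{eq:V} and Markov's inequality,
\begin{equation}\label{eq:G}
\int\theta_y\{z:(z,\lambda)\in\mathcal G_t\}\,\Theta_N(\dd y,\dd\lambda)\ge1-2^{k+1}C/t.
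\end{equation}

\emph{Step 3: the limit.} The first bound in \eqref{eq:int} makes $(\Theta_N)$ tight. Let $\Theta$ be a weak limit along a subsequence. Its first marginal is $n$, it satisfies $\int\lambda\,\dd\Theta\le C\gamma$, and $\Theta$-a.e.\ $\lambda$ is log-concave.

Let $\psi$ be Borel on $Y$ and $\varphi\in L^1(\gamma)$, both with values in a Euclidean space. Then the law of $(\psi(y),\lambda,\lambda(\varphi))$ under $\Theta_N$ converges to its law under $\Theta$. This is clear for bounded continuous $\psi$ and $\varphi$. In general, approximate $\psi$ in $n$-probability and $\varphi$ in $L^1(\gamma)$. The errors are uniform, because the first marginal is always $n$ and $\int\lambda(|\varphi-\varphi'|)\,\dd\Theta_N\le C\|\varphi-\varphi'\|_{L^1(\gamma)}$, and likewise for $\Theta$.

Apply this with $\psi=a$ and $\varphi(z)=\rho(z)(1,z,\chi(z))$, where $\chi$ is bounded and continuous. By Step 1, under $\Theta$ we have $\lambda(\rho)>0$ almost surely, $\int K_\lambda\,\dd\Theta=m$, and $K_\lambda$ has mean $a(y)$.

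Taking $\psi(y)=\theta_y(\chi)$ shows that the law of $(z,\lambda)$ under $\theta_y(\dd z)\Theta_N(\dd y,\dd\lambda)$ converges to the corresponding law for $\Theta$. Since $\mathcal G_t$ is closed, \eqref{eq:G} holds for $\Theta$. Letting $t\to\infty$ gives $\supp\theta_y\subseteq\supp\lambda$ for $\Theta$-a.e.\ $(y,\lambda)$. Finally $K_\lambda\ll\lambda$, so $K_\lambda$ is flat on $\aff(\lambda)$. Take $p=K_\lambda$.
\end{proof}

\begin{proposition}\label{p:str}
Suppose that $f_\#\mub$ is absolutely continuous on $\R^k$, and let $P$ be a maximal labelled plan. There is a Borel map $\Lambda$ from $X$ to the affine subspaces of $\R^k$ such that $L(\zeta,J)=\Lambda(\xi)$ $P$-almost surely, and the conditional law of $f(\xi)$ given $\Lambda(\xi)$ is flat on $\Lambda(\xi)$.
\end{proposition}

\begin{proof}
Let $\rho=\dd(f_\#\mub)/\dd\gamma$, $w=1/(1+\rho\circ f)$ and $\theta=w(x)P$. Then $\theta\le P$, $\theta$ is equivalent to $P$, and the law of $f(x)$ under $\theta$ is at most $\gamma$.

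\emph{Step 1: flat kernels.} For each label $F$ with positive mass, let $\theta^F$ be the part of $\theta$ with that label. Apply Lemma \ref{l:sm} to the normalized law of $(y,f(x))$ under $\theta^F$. Given the resulting pair $(y,p)$, draw $z$ from $p$, and then draw $x$ from the conditional law of $x$ given $f(x)=z$ under $\theta^F$. Restore the masses and sum over $F$, and call the result $\theta'$.

For each label, $\theta'$ has the same $X$- and $Y$-marginals as $\theta$, and the same conditional mean of $f$ given $y$. Hence $P'=P-\theta+\theta'$ is a labelled plan, and so $f(x)\in L(e)$ holds $\theta'$-a.e. Thus each $p$ is carried by $L(e)$. It is also flat on a subspace containing $\supp f_\#\theta_e=\supp f_\#P_e$, whose affine hull is $L(e)$. It follows that $p$, and therefore the mixture $f_\#\theta'_e$, is flat on $L(e)$.

\emph{Step 2: the origin determines the subspace.} Let $A$ be one of the countably many sets $A_F$. For $\theta'$-a.e.\ $(x,e)$ with $x\in A$, the measure $f_\#(\theta'_e|_A)$ is flat on $L(e)$, and
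\[
f(x)\in\co\big(f_\#(\theta'_e|_A)\big)\subseteq\co\big(f_\#(P'_e|_A)\big).
\]
The inclusion holds because $\theta'\le P'$ and both measures have affine hull $L(e)$. Apply Lemma \ref{l:ex} to $P'$ and any labelled plan $\tilde P$, with $\Gamma=\{f(x)\in L(e)\}$. It gives
\begin{equation}\label{eq:incl}
L(e)\subseteq L(\tilde e)\qquad\text{for }\theta'(\dd x,\dd e)\,\tilde P(\dd\tilde e\mid x)\text{-a.e. }(x,e,\tilde e).
\end{equation}

Take $\tilde P=P'$. Since $\theta'\le P'$, two independent samples from $\theta'(\cdot\mid x)$ have the same value of $L$. So $L(e)=\Lambda(x)$ holds $\theta'$-a.e.\ for some Borel $\Lambda$. The $X$-marginal of $\theta'$ is $w\mub$, so $\Lambda$ is defined $\mub$-a.e.

Now take $\tilde P=P$ in \eqref{eq:incl}. Then $\Lambda(x)\subseteq L(e)$ holds $P$-a.e. Because $\theta$ and $\theta'$ have the same marginals in $x$ and in $e$,
\[
\int\big(\dim L(e)-\dim\Lambda(x)\big)\dd\theta=\int\big(\dim L(e)-\dim\Lambda(x)\big)\dd\theta'=0.
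\]
Thus $\Lambda(x)=L(e)$ holds $\theta$-a.e., and hence $P$-a.e.

Finally, under $w\mub$, the law of $f$ given $\Lambda=\ell$ is a mixture of measures $f_\#\theta'_e$ with $L(e)=\ell$. It is therefore flat on $\ell$. The same holds under the equivalent measure $\mub$.
\end{proof}

\subsection{Proofs of results in Section \ref{s:cost}}

\begin{proof}[Proof of Theorem \ref{th:ja}]
Let $\kappa\in\K(\bmu,\bnu)$ have finite cost, and let $(\xi,\zeta)\sim\pi=\mub\otimes\kappa$. Let $J$ be the index of the rectangle from Lemma \ref{l:rect} that contains $(\xi,\zeta)$. Apply Lemma \ref{l:real} with $f=\bmu'$, $Q=f(\xi)$ and $E=(\zeta,J,Q)$, so that $L=\{Q\}$. The resulting map satisfies $T_\#\bmu=\kappa_\#\bmu\ge\bnu$. Its cost is at most $\E t_{J'}=\E t_J\le\int c\,\dd\pi+2\ee$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ac}]
If no plan exists, there is nothing to prove. Otherwise $\bnu'$ takes values in $\aff(m_{\bmu})$, which we identify with $\R^k$. We use only that $f,g$ are integrable, that $f_\#\mub$ is absolutely continuous, and condition (b) for $f$ and $g$.

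Let $\pi$ be a plan with finite cost, and take $A_j,B_j,t_j$ from Lemma \ref{l:rect}. As labels we use the non-empty finite sets $F$ of indices, with
\[
A_F=\bigcup_{j\in F}A_j,\qquad B_F=\bigcap_{j\in F}B_j,\qquad t_F=\sum_{j\in F}t_j .
\]
Then $c\le t_F$ on $A_F\times B_F$. With singleton labels, $\pi$ becomes a labelled plan $P^0$. Let $\hat P$ be maximal, and let $(\xi,\zeta,J)\sim P=(1-\delta)P^0+\delta\hat P$. Choose $\delta\in(0,\ee]$ so small that $\E t_J\le\int c\,\dd\pi+3\ee$. The plan $P$ is maximal, and we take $\Lambda$ from Proposition \ref{p:str}.

\emph{Step 1: $g(\zeta)\in\Lambda(\xi)$.} Let $(\tilde\xi,\tilde J)$ be a conditionally independent copy of $(\xi,J)$ given $\zeta$. The triples $(\xi,\zeta,J\cup\tilde J)$ and $(\tilde\xi,\zeta,J\cup\tilde J)$ have the same law $P^1$, which is a labelled plan. Apply Proposition \ref{p:str} to the maximal plan $(P+P^1)/2$. It shows that $L(\zeta,J)$ and $L(\zeta,J\cup\tilde J)$ are the same function of $\xi$. Therefore
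\[
f(\tilde\xi)\in L(\zeta,J\cup\tilde J)=L(\zeta,J)\quad\text{almost surely.}
\]
Since $\E[f(\tilde\xi)\mid\zeta,J]=g(\zeta)$, we get $g(\zeta)\in L(\zeta,J)=\Lambda(\xi)$.

\emph{Step 2: the map.} On the event $\Omega_0=\{\dim\Lambda(\xi)=0\}$, Step 1 gives $f(\xi)=g(\zeta)$. The law of this common value, restricted to $\Omega_0$, is dominated by $f_\#\mub\wedge g_\#\nub$, so (b) applies to it. Let $\Omega_1$ be the part of $\Omega_0$ on which $\nu_{f(\xi)}$ is a point mass. This event is determined by $\xi$, and also by $(\zeta,J)$. On $\Omega_1$, the point $\zeta$ is already a Borel function of $\xi$. We define $T$ there by this function and put $J'=J$.

If the complement of $\Omega_1$ has positive probability, condition on it. This does not change the law of $\xi$ given $E=(\zeta,J)$. Put $Q=\Lambda(\xi)$, so that $L=Q$. If $\dim Q\ge1$, then $\xi$ is atomless given $Q$, because $f(\xi)$ is flat on $Q$. If $Q=\{z\}$, the conditional law of $\xi$ is absolutely continuous with respect to $\mu_z$, which is atomless by (b). So Lemma \ref{l:real} defines $T$ and $J'$ on the complement of $\Omega_1$.

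\emph{Step 3: conclusion.} The law $\pi_T$ of $(\xi,T(\xi))$ is a Monge plan. Moreover $(\xi,T(\xi))\in A_{J'}\times B_{J'}$ and $J'\laweq J$. Hence
\[
\int c\,\dd\pi_T\le\E t_J\le\int c\,\dd\pi+3\ee,\qquad
\pi_T(A_j\times B_j)\ge\Prob(J=\{j\})\ge(1-\ee)\,\pi(A_j\times B_j).
\]
The first bound proves \eqref{eq:main}. The rectangles have diameter at most $\ee$, so the second puts $\pi_T$ within Prokhorov distance $\ee$ of $\pi$. Taking $c=0$ gives denseness.
\end{proof}

\subsection{Proofs of results in Section \ref{s:mot}}

\begin{proof}[Proof of Corollary \ref{co:mot}]
Apply the preceding proof with $f=g=\mathrm{id}$. Each $\nu_z$ is a point mass, so (b) holds.
\end{proof}

From now on there is a single label, with rectangle $\R^k\times\R^k$. Labelled plans are then martingale transports, $\hat\pi$ is maximal, and $L(y)$ is the affine hull of $I(y)$.

\begin{proof}[Proof of Theorem \ref{th:paving}]
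Apply Proposition \ref{p:str} to $(\pi+\hat\pi)/2$. Under $\pi$ we get $L(\zeta)=\Lambda(\xi)$, so the law of $\xi$ given $L(\zeta)$ is flat on $L(\zeta)$. The components with a given affine hull are disjoint and open in that hull, so there are countably many of them. Conditioning further on $I(\zeta)$ therefore preserves flatness. In particular $\xi$ avoids the relative boundary of $I(\zeta)$. Since $\xi\in\cl I(\zeta)$, it lies in $I(\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dim}(i)]
By embedding the line in the plane, we may take $k=2$. By \eqref{eq:A}, $\alpha$-almost no component is a point. Also by \eqref{eq:A}, under $\pi^\circ$ we have $\xi\in I(\zeta)$ whenever $\dim I(\zeta)=1$, since an interval has at most two endpoints.

There are countably many two-dimensional components, and the boundary of each contains countably many maximal non-degenerate segments. Let $\mathcal L$ be the countable set of lines through these segments. Put
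\[
Y_*=\{y:\dim I(y)=1,\ L(y)\notin\mathcal L\},\qquad X_*=\{x:\pi^\circ(\zeta\in Y_*\mid\xi=x)>0\}.
\]

Let $\pi\in\M(\alpha,\beta)$. Take $(\xi,\zeta)\sim\pi^\circ$ and $(\xi,\tilde\zeta)\sim\pi$, conditionally independent given $\xi$. Apply Lemma \ref{l:ex} with $P=(\pi^\circ+\hat\pi)/2$, $\tilde P=\pi$ and $\Gamma=\{x\in\cl I(y)\}$. Here $\co(P_y)=I(y)$ and $\pi^\circ\ll P$. Hence $I(\zeta)\subseteq\cl I(\tilde\zeta)$ almost surely on $\{\zeta\in Y_*\}$.

On this event $I(\tilde\zeta)$ cannot be two-dimensional. If it were, it would be disjoint from $I(\zeta)$, so $I(\zeta)$ would lie in its boundary and $L(\zeta)$ would belong to $\mathcal L$. Thus $L(\tilde\zeta)=L(\zeta)$ and $\tilde\zeta\in Y_*$.

By conditional independence, there is a Borel map $\Lambda$ on $X_*$, not depending on $\pi$, such that under every $\pi\in\M(\alpha,\beta)$,
\[
\xi\in X_*\quad\Longrightarrow\quad\zeta\in Y_*\text{ and }L(\zeta)=\Lambda(\xi).
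\]
Under $\pi^\circ$, the definition of $X_*$ shows that $\zeta\in Y_*$ implies $\xi\in X_*$. So $\beta(X_*)=\alpha(Y_*)$. It follows that the events $\{\xi\in X_*\}$ and $\{\zeta\in Y_*\}$ coincide under every $\pi$.

Let $q=\Lambda$ on $X_*$, and give $q$ one extra value off $X_*$. Under $\pi^\circ$, $q(\xi)$ is a function of $I(\zeta)$. By \eqref{eq:A}, $\xi$ is therefore atomless given $q(\xi)$, and this is a property of $\beta$ alone. Under every martingale transport, $L(\zeta)$ either equals $q(\xi)$ or lies in the countable set $\mathcal L\cup\{\R^2\}$. So $L(\zeta)$ is purely atomic given $q(\xi)$.

Now fix $\pi$ and $\delta\in(0,1)$, and let $(\xi,\zeta)\sim\pi_\delta=(1-\delta)\pi+\delta\hat\pi$, which is maximal. Partition the plane into squares of side $\delta$. Apply Lemma \ref{l:real} with $E=\zeta$, with $J$ the square containing $\zeta$, and with $Q$ consisting of $q(\xi)$ and the square containing $\xi$. We obtain an element of $\M_M(\alpha,\beta)$ that gives every product of two squares the same mass as $\pi_\delta$. These transports converge weakly to $\pi$ as $\delta\to0$.
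\end{proof}

Part (ii) needs a rigid joint law with atomless conditional laws. Extreme doubly stochastic measures that are not carried by countably many graphs were found by \citet{L82}. We give a short construction of the form we need.

\begin{lemma}\label{l:rigid}
There are $[0,1]$-valued random variables $U,V$, each atomless given the other, such that every bounded $\sigma(U,V)$-measurable $H$ with $\E[H\mid U]=\E[H\mid V]=0$ vanishes almost surely.
\end{lemma}

\begin{proof}
Let $v_0,u_0,u_1,\dots$ be independent standard Gaussian variables. Let $\varphi_1,\varphi_2,\dots$ list the indicators of all boxes with rational endpoints in finitely many of these variables. Inserting zeros if necessary, we arrange that $\varphi_n$ depends only on $(v_0,u_0,\dots,u_{n-1})$. Put $v_n=u_n+2^{-n}\varphi_n$ for $n\ge1$, and let $U=(u_n)_{n\ge0}$ and $V=(v_n)_{n\ge0}$.

If $H$ is as in the statement, then $\E[H\varphi_n]=2^n(\E[Hv_n]-\E[Hu_n])=0$ for all $n$. Hence $H=0$.

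Given $U$, the variable $v_0$ is Gaussian, so $V$ is atomless. For the other direction, note that $(u_0,v_0,v_1,\dots,v_{n-1})$ determines $u_1,\dots,u_{n-1}$ recursively, and hence $\varphi_n$. Given this vector, $v_n\sim\mathrm N(2^{-n}\varphi_n,1)$. So the densities of $(u_0,v_0,\dots,v_n)$ with respect to the standard Gaussian product measure form a martingale whose second moments are at most $\exp(\sum_{j\ge1}4^{-j})$. The law of $(u_0,V)$ is therefore absolutely continuous with respect to the product measure. Thus $u_0$ has a density given $V$, and $U$ is atomless given $V$.

Finally, compose $U$ and $V$ with a Borel isomorphism onto $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dim}(ii)]
It suffices to treat $k=3$. With $U,V$ from Lemma \ref{l:rigid}, put $\xi=(U,V,V^2-U^2)$. According to an independent fair coin, let $\zeta$ be $\E[\xi\mid U]$ or $\E[\xi\mid V]$. Then $\E[\xi\mid\zeta]=\zeta$. Let $\alpha$ and $\beta$ be the laws of $\zeta$ and $\xi$. Define the convex function and open sets
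\[
\Phi(x)=\max\{x_3+x_1^2,\;x_2^2\},\qquad O_1=\{x_3+x_1^2>x_2^2\},\qquad O_2=\{x_3+x_1^2<x_2^2\}.
\]
The conditional variances of $V$ given $U$ and of $U$ given $V$ are positive. So $\E[\xi\mid U]$ lies in $O_1$, where $\Phi$ takes the value $\E[V^2\mid U]$. Likewise $\E[\xi\mid V]$ lies in $O_2$, where $\Phi$ takes the value $V^2$. Since $\Phi(\xi)=V^2$, we have $\alpha(\Phi)=\beta(\Phi)$.

Let $(\xi,\tilde\zeta)$ be any martingale transport between these marginals. For $y\in O_i$ and all $x$,
\[
\Phi(x)-\Phi(y)-\nabla\Phi(y)\cdot(x-y)\ge(x_i-y_i)^2 .
\]
At $(x,y)=(\xi,\tilde\zeta)$ the left side has mean zero. Hence $\tilde\zeta_1=U$ on $\{\tilde\zeta\in O_1\}$, and $\tilde\zeta_2=V$ on $\{\tilde\zeta\in O_2\}$.

Put $H=\Prob(\tilde\zeta\in O_1\mid\xi)$. For bounded Borel $\psi$,
\[
\E[H\psi(U)]=\int_{O_1}\psi(y_1)\,\alpha(\dd y)=\tfrac12\E[\psi(U)],
\]
and in the same way $\E[(1-H)\psi(V)]=\frac12\E[\psi(V)]$. Lemma \ref{l:rigid}, applied to $H-\frac12$, gives $H=\frac12$. In particular, $\tilde\zeta$ is not a function of $\xi$.

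Under $\alpha$, a point of $O_i$ is determined by its $i$th coordinate. So $\tilde\zeta$ equals $\E[\xi\mid U]$ on $\{\tilde\zeta\in O_1\}$ and $\E[\xi\mid V]$ on $\{\tilde\zeta\in O_2\}$. Together with $H=\frac12$, this shows that the martingale transport is unique.

It remains to check \eqref{eq:A}. By uniqueness, $I(\zeta)$ is $\co(\law(\xi\mid U))$ or $\co(\law(\xi\mid V))$, according to the coin. These laws are atomless and lie on parabolas, so $I(\zeta)$ spans the plane $\{x_1=U\}$ or the plane $\{x_2=V\}$, respectively. Thus $I(\zeta)$ reveals the coin and the corresponding variable. The law of $\xi$ given $I(\zeta)$ is then $\law(\xi\mid U)$ or $\law(\xi\mid V)$, which is atomless.
\end{proof}

\end{document}
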